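# A short proof of Roos's Hadamard type inequality for permanents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roos extended the Carlen–Lieb–Loss inequality for permanents from single columns to blocks of columns. We give a self-contained one-page proof of his theorem. It uses only the Cauchy–Schwarz inequality in $\mathbb R^2$ and the existence of a maximum on a compact set. The Carlen–Lieb–Loss inequality is proved along the way. Roos's subset convolution inequality, which was the hard step of the original proof, becomes a short corollary.

## 1. Introduction

Write $[n]=\{1,\dots,n\}$. The permanent of $Z=(z_{jr})\in\mathbb C^{n\times n}$ is $\operatorname{per}Z=\sum_{\sigma\in S_n}\prod_j z_{j\sigma(j)}$. The submatrix with row set $I$ and column set $M$ is denoted by $Z[I,M]$.

**Theorem 1** (Roos [7, Theorem 1.1]). *Let $Z\in\mathbb C^{n\times n}$, and let $M_1,\dots,M_d$ be a partition of $[n]$ into nonempty sets of sizes $m_1,\dots,m_d$. Put*

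$$\alpha_{jk}=\frac1{m_k}\sum_{r\in M_k}|z_{jr}|^2 .$$

*Then*

$$
|\operatorname{per}Z|\le n!\prod_{k=1}^d\Bigg(\binom n{m_k}^{-1}\sum_{\substack{I\subseteq[n]\\ |I|=m_k}}\ \prod_{j\in I}\alpha_{jk}\Bigg)^{1/2}. \tag{1}
$$

### Previous results

When all blocks are singletons, (1) is the inequality of Carlen, Lieb and Loss [3] and of Cobos, Kühn and Peetre [5]. The paper [3] gives two proofs, one by heat flow on $S_n$ and one by induction on the number of columns.

Roos [7] proved Theorem 1 by extending the second method. His main step is an inequality for subset convolutions [7, Proposition 3.1]. Its proof expands a square, splits the terms using a two-parameter family of weights, and rearranges sixfold sums over subsets. The weights are verified with the Pfaff–Saalschütz identity. In [8], Roos generalized the convolution inequality and deduced a stronger bound in terms of subpermanents, which is (4) below.

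A second route is implicit in the literature on Brascamp–Lieb inequalities. Lemma 2 below is a special case of a result of Barthe, Cordero-Erausquin, Ledoux and Maurey [1, Proposition 21], who extended the heat flow method of [3]. Their argument introduces the random transposition semigroup and checks that it preserves the relevant classes of functions. It then differentiates along the flow, proves an inequality for the generator, and passes to the limit by ergodicity. Caputo and Salez [2] obtain inequalities of this kind from curvature and entropy duality.

### What is new

The inequalities in this note are known, and the contribution is their proof. We show that a single averaging step, over a single transposition, cannot decrease the quantity to be bounded. This holds term by term, and it forces a suitably chosen maximizer to be constant. The argument needs neither the weights and binomial identities of [7] nor the semigroup and differentiation of [1, 3]. It also reverses the order of [7, 8], since the convolution inequality is now a consequence rather than an ingredient.

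Two ideas are borrowed. The fact that a transposition affects at most two factors also underlies the heat flow proofs [1, 3]. Averaging two variables at an extremal point is a classical device, familiar from the inequality of arithmetic and geometric means [6, Chapter II].

Section 2 is the complete proof of Theorem 1 and uses none of the cited results. Sections 3 and 4 are supplements. They give Roos's rectangular version and a second short proof of the lemma.

## 2. The proof

For a function $g$ on the $m$-element subsets of $[n]$, denote its mean by

$$\langle g\rangle=\binom nm^{-1}\sum_{|I|=m}g(I).$$

**Lemma 2.** *Let $m_1,\dots,m_d\ge0$ be integers with sum $n$. Let $\mathbb E$ denote the average over all ordered partitions $(I_1,\dots,I_d)$ of $[n]$ with $|I_k|=m_k$. If each $g_k$ is a nonnegative function on the $m_k$-element subsets of $[n]$, then*

$$
\mathbb E\prod_{k=1}^d\sqrt{g_k(I_k)}\ \le\ \prod_{k=1}^d\sqrt{\langle g_k\rangle}. \tag{2}
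$$

*Proof.* Regard $g=(g_1,\dots,g_d)$ as a vector with coordinates $g_k(I)$, and call the left side $\Phi(g)$. The nonnegative vectors with prescribed means $\langle g_1\rangle,\dots,\langle g_d\rangle$ form a compact set, on which $\Phi$ is continuous. Among the maximizers of $\Phi$ on this set, choose $g$ of least Euclidean norm. It suffices to show that each $g_k$ is constant, because then the maximum $\Phi(g)$ equals the right side of (2).

Let $\tau$ be a transposition of $[n]$, and put

$$g_k'(I)=g_k(\tau I),\qquad h=\tfrac12(g+g').$$

By symmetry, $\Phi(g')=\Phi(g)$ and $\|g'\|=\|g\|$, and $h$ has the prescribed means. For every partition $(I_1,\dots,I_d)$ we have

$$
\prod_k\sqrt{g_k(I_k)}+\prod_k\sqrt{g'_k(I_k)}\ \le\ 2\prod_k\sqrt{h_k(I_k)}. \tag{3}
$$

Indeed, $\tau$ changes either none or exactly two of the sets $I_k$, and an unchanged set contributes the same factor to all three products. In the first case (3) is an equality. In the second it follows from the Cauchy–Schwarz inequality

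$$\sqrt{ab}+\sqrt{a'b'}\le 2\sqrt{\frac{a+a'}2\cdot\frac{b+b'}2}.$$

Averaging (3) gives $\Phi(g)\le\Phi(h)$, so $h$ is also a maximizer. By the choice of $g$,

$$\|g\|^2\le\|h\|^2=\|g\|^2-\tfrac14\|g-g'\|^2,$$

and therefore $g=g'$. Thus each $g_k$ is invariant under all transpositions, hence under all permutations, and so it is constant. $\square$

*Proof of Theorem 1.* Group the terms of $\operatorname{per}Z$ according to the sets $I_k$ of rows matched to the column blocks $M_k$. This gives the Laplace expansion

$$\operatorname{per}Z=\sum_{(I_1,\dots,I_d)}\ \prod_{k}\operatorname{per}Z[I_k,M_k],$$

a sum over $n!/(m_1!\cdots m_d!)$ partitions. Put $g_k(I)=\big|\operatorname{per}Z[I,M_k]/m_k!\big|^2$. The triangle inequality and Lemma 2 give

$$
\frac{|\operatorname{per}Z|}{n!}\ \le\ \mathbb E\prod_k\sqrt{g_k(I_k)}\ \le\ \prod_k\sqrt{\langle g_k\rangle}. \tag{4}
$$

We have now proved (4) for every square matrix and every partition of its columns. For an $m\times m$ matrix $B$ and the partition into singletons, it reads

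$$\Big|\frac{\operatorname{per}B}{m!}\Big|^2\le\prod_{t=1}^m\Big(\frac1m\sum_{s=1}^m|b_{st}|^2\Big).$$

Take $B$ to be the transpose of $Z[I,M_k]$. Transposing does not change the permanent, so

$$
g_k(I)\le\prod_{j\in I}\alpha_{jk}. \tag{5}
$$

Substituting (5) into (4) gives (1). $\square$

## 3. The convolution inequality and the rectangular version

Roos's more general statements follow by adding one block.

**Corollary 3.** *Let $m_1,\dots,m_d\ge0$ be integers with sum $\ell\le n$, and let $f_k$ be a complex function on the $m_k$-element subsets of $[n]$. For $J\subseteq[n]$ with $|J|=\ell$, let $F(J)$ be the average of $\prod_kf_k(I_k)$ over the ordered partitions $(I_1,\dots,I_d)$ of $J$ with $|I_k|=m_k$. Then*

$$\langle|F|^2\rangle\le\prod_{k=1}^d\langle|f_k|^2\rangle .$$

*Proof.* By the triangle inequality we may assume $f_k\ge0$. Apply Lemma 2 with $g_k=f_k^2$ and with an extra block $I_0$ of size $n-\ell$, for which $g_0(I_0)=F([n]\setminus I_0)^2$. Averaging first with $I_0$ fixed shows that the left side of (2) is $\langle F^2\rangle$. Since $\langle g_0\rangle=\langle F^2\rangle$ as well, we obtain

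$$\langle F^2\rangle\le\langle F^2\rangle^{1/2}\prod_{k=1}^d\langle f_k^2\rangle^{1/2}.$$

The claim follows. $\square$

The case $d=2$ contains [7, Proposition 3.1], where one of the two functions is assumed to have product form.

Now let $\emptyset\ne L\subseteq[n]$ with $|L|=\ell$, let $Z\in\mathbb C^{[n]\times L}$, and let $M_1,\dots,M_d$ be a partition of $L$ into nonempty sets. Define $m_k$ and $\alpha_{jk}$ as in Theorem 1, and take $f_k(I)=\operatorname{per}Z[I,M_k]/m_k!$. The Laplace expansion gives $F(J)=\operatorname{per}Z[J,L]/\ell!$. Corollary 3 and (5) therefore yield

$$
\binom n\ell^{-1}\sum_{|J|=\ell}\Big|\frac{\operatorname{per}Z[J,L]}{\ell!}\Big|^2
\ \le\ \prod_{k=1}^d\langle|f_k|^2\rangle
\ \le\ \prod_{k=1}^d\Bigg(\binom n{m_k}^{-1}\sum_{|I|=m_k}\prod_{j\in I}\alpha_{jk}\Bigg).
$$

The inequality between the outer terms is [7, Theorem 3.1]. The first inequality is its later improvement [8, Theorem 1.2].

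## 4. A second proof of Lemma 2

The following independent argument uses neither transpositions nor a maximizer. Conditioning on one element reduces the lemma to this scalar inequality: if $p_k\ge0$, $\sum_kp_k=1$ and $x_k>0$, then

$$
\Big(\sum_kp_k\sqrt{x_k}\Big)^2\le\prod_k\big(1+p_k(x_k-1)\big). \tag{6}
$$

To prove (6), recall Weierstrass's inequality $1+\sum_k t_k\le\prod_k(1+t_k)$, valid when the $t_k$ all lie in $[0,\infty)$ or all lie in $[-1,0]$. Put $u_k=\max(x_k,1)$ and $v_k=\min(x_k,1)$, so that $x_k=u_kv_k$. The Cauchy–Schwarz and Weierstrass inequalities give

$$
\Big(\sum_kp_k\sqrt{x_k}\Big)^2
\le\Big(\sum_kp_ku_k\Big)\Big(\sum_kp_kv_k\Big)
\le\prod_k\big(1+p_k(u_k-1)\big)\big(1+p_k(v_k-1)\big).
$$

One of $u_k,v_k$ equals $1$ and the other equals $x_k$, so this is (6).

We now prove (2) by induction on $n$. By continuity we may assume that all $g_k$ are positive. Empty blocks contribute the same factor to both sides and can be dropped. If only one block remains, as happens for $n=1$, then (2) is an equality. We may therefore assume that $p_k=m_k/n$ lies in $(0,1)$ for every $k$.

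Let $a_k$ be the mean of $g_k$ over the sets containing $n$, and let $b_k$ be its mean over the other sets. Then $\langle g_k\rangle=p_ka_k+(1-p_k)b_k$.

A fraction $p_i$ of the partitions have $n\in I_i$. Deleting $n$ identifies them with the partitions of $[n-1]$ in which block $i$ has size $m_i-1$ and the other sizes are unchanged. For each $i$, apply the induction hypothesis to the function $I\mapsto g_i(I\cup\{n\})$ and to the restrictions of the other $g_k$. Then apply (6) with $x_k=a_k/b_k$. This gives

$$
\mathbb E\prod_k\sqrt{g_k(I_k)}
\ \le\ \sum_ip_i\sqrt{a_i}\prod_{k\ne i}\sqrt{b_k}
\ \le\ \prod_k\sqrt{p_ka_k+(1-p_k)b_k}
\ =\ \prod_k\sqrt{\langle g_k\rangle}. \qquad\square
$$
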